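\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{tm}{Theorem}[section]
\newtheorem{cor}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\newtheorem*{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sats}{\models}
\newcommand{\elem}{\preccurlyeq}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\begin{document}
\title{Ultrafilters in mice}
\author{Claude}
\date{Autonomous unpublished manuscript}
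\maketitle

\begin{abstract}
Let $M\sats\ZFC$ be a short extender mouse, possibly with superstrong extenders. Then in $M$, every countably incomplete ultrafilter is a sum of $\lambda^+$-complete ultrafilters over a regular ultrafilter on $\lambda$, for a unique infinite cardinal $\lambda$.

Consequently, in $M$, a cardinal carries a uniform nonregular ultrafilter iff it is measurable or a singular limit of measurables. This settles the regularity problem of Gillman and Keisler in all such mice, extending theorems of Prikry, Jensen and Donder.
\end{abstract}

An ultrafilter $U$ on an infinite cardinal $\theta$ is \emph{$\kappa$-regular} if there is a sequence $\langle A_\gamma\rangle_{\gamma<\kappa}$ of sets in $U$ such that each point lies in $A_\gamma$ for only finitely many $\gamma$. It is \emph{regular} if it is $\theta$-regular, and \emph{uniform} if all its members have size $\theta$. Gillman and Keisler asked whether uniform ultrafilters must be regular, apart from the counterexamples which come from measurable cardinals. Foreman, Magidor and Shelah \cite{fms} showed, relative to large cardinals, that this can fail even on $\om_1$.

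In canonical inner models without measurable cardinals the answer is positive:
\begin{enumerate}[label=--]
\item Prikry \cite{prikry} proved it for $\om_1$ in $L$, and Jensen extended this to the $\om_n$, using two-cardinal principles of Kurepa type (see \cite{jensen}).
\item Donder \cite{donder} proved that every uniform ultrafilter in the Dodd-Jensen core model is regular.
\end{enumerate}
Donder also showed that $\square_\mu$ makes every uniform ultrafilter on $\mu^+$ at least $\mu$-regular. Square principles in mice were obtained by Schimmerling and Zeman \cite{sz}, and two-cardinal diamonds in mice are the subject of Schlutzenberg's recent paper \cite{diamonds}.

At the other extreme are the countably complete ultrafilters. Kunen \cite{kunen} classified those of $L[U]$. Schlutzenberg \cite{fsfni} showed that in any mouse, they are given by finite iteration trees on that mouse.

We show that these two extremes account for all ultrafilters in mice. Given an ultrafilter $D$ on $\lambda$ and ultrafilters $W_\xi$ on $\theta$ for $\xi<\lambda$, the \emph{limit} of the $W_\xi$ over $D$ is
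\[ \{A\sub\theta\mid\{\xi<\lambda\mid A\in W_\xi\}\in D\}. \]
We call it a \emph{sum} if there are pairwise disjoint sets $A_\xi\in W_\xi$. Principal ultrafilters count as $\kappa$-complete for every $\kappa$.

\begin{tm}\label{tm:main}
Let $M\sats\ZFC$ be a short extender mouse. Then $M$ satisfies the following. Let $\kappa$ be a regular uncountable cardinal and $U$ an ultrafilter. Then $U$ fails to be $\kappa$-regular iff $U$ is a limit of fewer than $\kappa$ many $\kappa$-complete ultrafilters.
\end{tm}

\begin{tm}\label{tm:sum}
Let $M\sats\ZFC$ be a short extender mouse. Then in $M$, for every countably incomplete ultrafilter $U$ there is a unique infinite cardinal $\lambda$ such that $U$ is a sum of $\lambda^+$-complete ultrafilters over a regular ultrafilter on $\lambda$. The ultrapower of $\om$ by $U$ has size $2^\lambda$.
\end{tm}

\begin{cor}\label{cor:reg}
Let $M\sats\ZFC$ be a short extender mouse. Then in $M$, an infinite cardinal carries a uniform nonregular ultrafilter iff it is measurable or a singular limit of measurable cardinals.
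\end{cor}

We make no smallness or self-iterability assumption. In particular, the results cover the cardinals at which square or the Kurepa hypothesis fails. They cannot be extended much further up the large cardinal hierarchy: if $\lambda$ is $\lambda^+$-strongly compact, then a uniform $\lambda$-complete ultrafilter on $\lambda^+$ violates the conclusion of Theorem \ref{tm:main} for $\kappa=\lambda^+$.

Representations of this form go back to Silver's analysis of indecomposable ultrafilters \cite{silver}. Goldberg \cite{goldberg} analysed indecomposable ultrafilters above a strongly compact cardinal in a similar way. Theorem \ref{tm:sum} needs no indecomposability hypothesis.

The proof takes place in the ultrapower by $U$, which may be illfounded. We collapse hulls of the ultrapower, as in the proofs of $\diamondsuit^+$ in \cite{jensen} and \cite{diamonds}, although we use no diamond principle. A lemma on stationary reflection shows that suitable collapses contain all subsets of their critical point. Schlutzenberg's theorem on finitely generated mice then yields a measure in each such hull, and also shows that there is a least such hull.

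Our premice are those of \cite{fsfni}: they have Mitchell-Steel indexing \cite{fsit}, and superstrong extenders are allowed. A \emph{mouse} is a premouse whose countable elementary substructures are $(0,\om_1,\om_1+1)^*$-iterable. For a proper class we require this of all segments. $\ZFC$ is understood in the language of premice. We write $P|\alpha$ for the segment of $P$ of height $\alpha$, $P||\alpha$ for its passive version, and $\nu(F)$ for the natural length of an extender $F$. If $\alpha$ is the largest cardinal of $P$ then $\alpha^{+P}$ means $\OR^P$. From now on, fix a mouse $M\sats\ZFC$ and work in $M$.

\section{Simultaneous reflection}

We need the following results. Parts (a)--(c) are classical below superstrong extenders. See \cite{inheriting} and \cite{fsfni} for the present generality and for \emph{$n$-lifting} embeddings, which are a variant of weak $n$-embeddings. Part (d) is the projectum-finite generation theorem of \cite{fsfni}.

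\begin{fact}\label{fact}
Let $P$ be an $n$-sound, $(n,\om_1+1)$-iterable premouse, where $n=\om$ in (c) and $n<\om$ otherwise.
\begin{enumerate}[label=(\alph*)]
\item $P$ is $(n+1)$-solid and $(n+1)$-universal.
\item Let $H$ be $n$-sound and $\alpha$-sound, where $\rho_{n+1}^H\leq\alpha<\rho_n^H$ and $\alpha$ is a cardinal of both $H$ and $P$. Let $\sigma:H\to P$ be $n$-lifting and the identity on $\alpha$. Then either $H\pins P$, or else $H\notin P$ and $H$ is the $\alpha$-core of $P$.
\item Let $\sigma:H\to P$ be elementary with $\crit(\sigma)=\alpha=\rho_\om^H$. If $P|\alpha$ is passive then $H\pins P$. If $P|\alpha$ is active with extender $F$ then $H\pins\Ult(P|\alpha,F)$.
\item Suppose $P=\Hull_{n+1}^P(\rho_{n+1}^P\cup\{z\})$ for some $z$. Then $P$ is the last model of a finite $n$-maximal tree on its $(n+1)$st core. The main branch does not drop, and the iteration map is the core map.
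\end{enumerate}
\end{fact}

These conclusions transfer up from countable elementary substructures. So they hold whenever $P$ has an $n$-lifting embedding into a segment of $M$ or of a finite iterate of $M$, which covers all our uses.

We also use two standard points about parameters. First, $n$-embeddings send $(n+1)$-solid parameters to $(n+1)$-solid parameters. Second, if $H$ is $n$-sound and $H=\Hull_{n+1}^H(\alpha\cup q\cup\{\vec p_n^{\,H}\})$, where $q$ is solid and $q\cap\alpha=\emptyset$, then $H$ is $\alpha$-sound and $q=p_{n+1}^H\setminus\alpha$.

Fix formulas $\varphi_0(v),\varphi_1(v)$ such that in any premouse, $\varphi_e(v)$ holds for at most one pair $(e,v)$. We will specify them in \S2. Say that a sound passive premouse $C$ is \emph{$(e,\alpha)$-special} if $\rho_1^C=\alpha$ and $p_1^C$ is a singleton $\{\chi\}$ such that:
\begin{enumerate}[label=--]
\item $C||\chi\sats\varphi_e(\alpha)$, and
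\item there is no $\gamma\in(\chi,\OR^C)$ with $C||\gamma\sats\exists v\,\varphi_e(v)$.
\end{enumerate}

Say that a limit ordinal $\alpha>\om$ is \emph{correct} if every cardinal of $M||\alpha$ is a cardinal. For correct $\alpha$, let $M_\alpha=M$ if $M|\alpha$ is passive. If $M|\alpha$ is active with extender $F$, then $F$ is total, and we let $M_\alpha=\Ult(M,F)$.

The next lemma uses the interpolation and protomouse arguments from the square constructions of Schimmerling \cite{schimmerling} and Schimmerling-Zeman \cite{sz}. See Kypriotakis and Zeman \cite{kz} for related results on simultaneous reflection. We give a proof because we need the case in which $\alpha$ is not a cardinal.

\begin{lem}\label{lem:reflect}
Let $\alpha$ be correct and be the largest cardinal of $M_\alpha||\tau$, where $\cof(\tau)>\om$. Suppose that for both $e=0$ and $e=1$, the set
\[ E_e=\{\alpha^{+C}\mid C\pins M_\alpha||\tau\text{ is $(e,\alpha)$-special}\} \]
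meets every $\om$-club in $\tau$. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\alpha$ is a cardinal and $\tau=\alpha^+$.
\item $M_\alpha|\tau$ is active with a superstrong extender.
\item $M|\alpha$ is active with a superstrong extender and $\tau=\alpha^{+M_\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that all three fail. If $\tau$ is not a cardinal of $M_\alpha$, let $Q\pins M_\alpha$ be least with $\OR^Q\geq\tau$ and $\rho_\om^Q\leq\alpha$, so that $\tau=\alpha^{+Q}$. If $\tau$ is a cardinal of $M_\alpha$, then $M|\alpha$ is active, and we let $Q=M|\alpha$. We will use the fact that a proper segment $C$ of $M_\alpha||\tau$ with $\rho_\om^C=\alpha<\OR^C$ is determined by $\alpha^{+C}$.

Call $Q$ \emph{exceptional} if it is active, $\crit(F^Q)<\alpha$, and $F^Q$ is generated by $\alpha\cup s$ for some finite $s$.

\medskip\noindent\emph{Case 1.} $Q$ is not exceptional.

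Then $Q\pins M_\alpha$, and if $Q$ has type 3 then $\alpha<\nu(F^Q)$. So there is $n$ with $\rho_{n+1}^Q\leq\alpha<\rho_n^Q$.

If $n=0$ and $Q$ has type 1 or 2, then $\crit(F^Q)\geq\alpha$. For otherwise, take a finite $s$ which generates $p_1^Q$, $\nu(F^Q)$ and the constants of $Q$. Then $\alpha\cup s$ generates cofinally many fragments of the amenable code for $F^Q$. So it generates $\Hull_1^Q(\alpha\cup p_1^Q)=Q$, and $Q$ is exceptional.

Let $\pi:\bar Q\to Q$ be elementary, with $\bar Q$ countable and $\alpha\in\rg(\pi)$. Let $x=\sup(\rg(\pi)\cap\tau)$. The ordinals $x$ obtained in this way include an $\om$-club in $\tau$. Let $H$ be the degree $n$ ultrapower of $\bar Q$ by the extender of length $\alpha$ derived from $\pi$, with natural maps $\iota:\bar Q\to H$ and $\sigma:H\to Q$. As usual, $H$ is a premouse, $\iota$ is an $n$-embedding and $\sigma$ is $n$-lifting. (The top extender of $H$ could only fail to be total if $n=0$ and $Q$ has type 1 or 2. But then its critical point is at least $\alpha$, so $\iota$ is continuous at $\crit(F^{\bar Q})^{+\bar Q}$, and totality is preserved.)

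Since $\alpha<\rho_n^Q$, any function into $\tau$ which is used in forming $\rg(\sigma)$ is bounded in $\tau$. So $\rg(\sigma)\cap\tau=x=\alpha^{+H}$. The parameter $\sigma^{-1}(p_{n+1}^Q\setminus\alpha)$ is solid and generates $H$ over $\alpha$. Hence $H$ is $\alpha$-sound and
\[ \sigma(p_{n+1}^H\setminus\alpha)=p_{n+1}^Q\setminus\alpha. \]
Now $Q$ is its own $\alpha$-core and $H\neq Q$, so $H\pins Q$ by Fact \ref{fact}(b).

Suppose $x\in E_e$. Then $H$ is $(e,\alpha)$-special. So $n=0$, and $p_1^Q\setminus\alpha$ is a singleton $\{\chi\}$ with $Q||\chi\sats\varphi_e(\alpha)$. This determines $e$ from $Q$ alone. So one of $E_0,E_1$ misses our $\om$-club, a contradiction.

\medskip\noindent\emph{Case 2.} $Q$ is exceptional, as witnessed by $s$.

Let $F=F^Q$ and $\mu=\crit(F)$. If $\nu(F)\leq\alpha$, take $s=\emptyset$. We have $\mu^{+Q}\leq\alpha$, and $\mu$ is a cardinal because $\alpha$ is correct. Let $K=Q|\mu^{+Q}$ and let $k:K\to P=\Ult(K,F)$ be the ultrapower map.

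If $k(\mu)\leq\alpha$, then $F$ is superstrong and $k(\mu)$ is the largest cardinal of $Q$, which gives (ii) or (iii). So $\mu<\alpha<k(\mu)$. By coherence, $\tau=\alpha^{+P}$ and $P|\tau=M_\alpha||\tau$. If $\alpha<\nu(F)$, then $F\rest\alpha\in P|\tau$ by the initial segment condition.

For $\vartheta\in(\mu,\mu^{+Q})$ with $K||\vartheta\elem_1K$, let
\[ A_\vartheta=\{k(f)(y,s)\mid f\in K||\vartheta\text{ and }y\in[\alpha]^{<\om}\}\cap P|k(\mu). \]
These sets form a continuous elementary chain with union $P|k(\mu)$. Each belongs to $P$ and has size $\alpha$ there. Restrict to $\vartheta$ so large that $\alpha\in A_\vartheta$, and also $F\rest\alpha\in A_\vartheta$ if $\alpha<\nu(F)$. The ordinals $A_\vartheta\cap\tau$ with $\cof(\vartheta)=\om$ include an $\om$-club in $\tau$. So we can fix $\vartheta$ of cofinality $\om$ such that $x=A_\vartheta\cap\tau\in E_0$.

The largest cardinal of $K||\vartheta$ is $\mu$. If $K|\vartheta$ were active with critical point $\bar\mu$, then $\vartheta$ would have cofinality $\bar\mu^+$, since $\bar\mu<\mu$ and $\mu$ is a cardinal. So $K|\vartheta$ is passive. Hence there are $R\pins K$ and $m<\om$ with $\mu^{+R}=\vartheta$ and $\rho_{m+1}^R=\mu<\rho_m^R$.

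Let $H$ be the degree $m$ ultrapower of $R$ by the measures of $F$ with coordinates in $\alpha\cup s$. Let $\iota:R\to H$ and $\sigma:H\to k(R)$ be the natural maps. Then $\sigma$ is $m$-lifting and $\rg(\sigma)\cap P|k(\mu)=A_\vartheta$, so $\alpha^{+H}=x$. Since $R$ is sound, $H$ is finitely generated over $\alpha$ at degree $m+1$. Since $H\in P$ and $\alpha$ is a cardinal of $P$, we get $\rho_{m+1}^H=\alpha$. Let $C$ be the $(m+1)$st core of $H$. By Fact \ref{fact}(a),(b), $\alpha^{+C}=x$ and $C\pins k(R)$. So $C$ is $(0,\alpha)$-special.

Thus $m=0$, the premice $R,H$ are passive, and $p_1^H=\{\chi\}$, where $\chi$ is largest such that $\chi<\OR^H$ and $H||\chi\sats\exists v\,\varphi_0(v)$. This $\chi$ is definable from any larger ordinal of $H$, and $\iota$ is cofinal. So $\chi=\iota(\bar\chi)$ for some $\bar\chi$.

Suppose $\alpha<\nu(F)$. By \L o\'s's theorem, the $\Sigma_1$ theory of $H$ in parameters from $\alpha\cup\{\chi\}$ can be computed from $R$, $\bar\chi$ and $F\rest\alpha$. These all lie in $A_\vartheta$. So the theory lies in $A_\vartheta$, and hence in $H$. This contradicts $\rho_1^H=\alpha$ and $p_1^H=\{\chi\}$.

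So $\nu(F)\leq\alpha$ and $s=\emptyset$. Then $H=\Hull_1^H(\alpha\cup\iota(p_1^R))$ and $\iota(p_1^R)$ is solid, so $H=C$. Therefore $\alpha$ is definable over $H||\chi$, and $\alpha\in\rg(\iota)$. This is impossible, as $\crit(\iota)=\mu<\alpha<\iota(\mu)$.
\end{proof}

\section{Hulls and measures}

One direction of Theorem \ref{tm:main} is easy. Let $U$ be a limit of fewer than $\kappa$ many countably complete ultrafilters, where $\kappa>\om$ is regular. Given $\kappa$ many sets in $U$, infinitely many lie in a single one of those ultrafilters, and so have a common point. Thus $U$ is not $\kappa$-regular.

In this section and the next, suppose that the other direction fails. Let $(\kappa,\theta,U)$ be the $M$-least counterexample, where $U$ is on the cardinal $\theta$. Clearly $\theta\geq\kappa$. This triple is definable without parameters over $M|\theta^{++}$.

For $e\in\{0,1\}$, let $\chi_e=\theta^{+(2+e)}$. Let $\varphi_e(v)$ say: ``there is a least counterexample $(\kappa',\theta',U')$, $v=\kappa'$, and $(\theta')^{+(1+e)}$ is the largest cardinal''. Then $M|\chi_e\sats\varphi_e(\kappa)$, and no higher level of $M$ satisfies $\exists v\,\varphi_e(v)$.

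Fix $e$ and write $\chi=\chi_e$. For $i\leq\kappa$ and infinite $\alpha\leq\kappa$, let
\[ P_i=\J_{\om(1+i)}(M|\chi),\qquad Y_i^\alpha=\Hull_1^{P_i}(\alpha\cup\{\chi\}),\qquad X_i=Y_i^\kappa. \]
Let $H_i^\alpha$ be the transitive collapse of $Y_i^\alpha$. Let $T_i\sub\kappa$ code the $\Sigma_1$ theory of $P_i$ in parameters from $\kappa\cup\{\chi\}$. Call $\alpha$ \emph{closed} if $Y_\kappa^\alpha\cap\kappa=\alpha$.

Each $P_i$ is a passive segment of $M$, and $M|\chi\elem_1P_i$ because $\chi$ is a cardinal. We have the following.
\begin{enumerate}[label=(H\arabic*)]
\item $Y_i^\alpha$ increases continuously with $i$ and with $\alpha$, and $Y_i^\alpha\cap M|\chi\elem M|\chi$.
\item If $i<\kappa$ then $P_i\in X_{i+1}$. So $X_{i+1}$ contains $T_i$, the set $X_i\cap M|\chi$, and the ordinal $X_i\cap\kappa^+$.
\item $H_i^\kappa\pins M$ is $(e,\kappa)$-special, and $\kappa^{+H_i^\kappa}=X_i\cap\kappa^+$.
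\item $\kappa$ is closed, as are club many $\alpha<\kappa$. If $\alpha$ is closed and $i'=\min(i,\alpha)$, then $Y_i^\alpha=Y_{i'}^\alpha$, and this hull is cofinal in $P_{i'}$.
\end{enumerate}
For (H3), let $\bar\chi$ be the collapse of $\chi$. Then $H_i^\kappa|\bar\chi\elem_1H_i^\kappa$, so $\{\bar\chi\}$ is solid. Thus $H_i^\kappa$ is $\kappa$-sound, and Fact \ref{fact}(b) applies. The other items are immediate.

For $a<\theta$ and a hull $Y$, let
\[ Y[a]=\{f(a)\mid f\in Y\text{ is a function on }\theta\}. \]
If $Y\elem_1P_i$ is cofinal and $\chi\in Y$, then $Y[a]=\Hull_1^{P_i}(Y\cup\{a\})$. Say that $a$ is \emph{$\alpha$-amenable to $Y$} if for each $B\in Y[a]$ there is $B'\in Y$ with $B\cap\alpha=B'\cap\alpha$.

The next lemma is a local form of Schlutzenberg's analysis of measures in mice \cite{fsfni}.

\begin{lem}\label{lem:measure}
Let $\alpha$ be a closed cardinal, $i\leq\kappa$, $a<\theta$ and $Y=Y_i^\alpha$. The following are equivalent:
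\begin{enumerate}[label=(\arabic*)]
\item $a$ is $\alpha$-amenable to $Y$.
\item There is no $B\in Y[a]$ with $B\cap\alpha=T_i\cap\alpha$.
\item There is a $\kappa$-complete ultrafilter $W\in Y$ on $\theta$ with $a\in\bigcap(W\cap Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H=H_i^\alpha$. The usual diagonalization shows that $T_i\cap\alpha\notin H$, so (1) implies (2). If (3) holds and $f\in Y$, then $f(a)$ agrees below $\alpha$ with
\[ \{\xi<\kappa\mid\{\zeta\mid\xi\in f(\zeta)\}\in W\}, \]
which is in $Y$. So (3) implies (1).

Assume (2). Let $H'$ be the collapse of $Y[a]$, let $\chi',a'$ be the collapses of $\chi,a$, and let $\iota:H\to H'$ be the natural map. We have $H'=\Hull_1^{H'}(\alpha\cup\{\chi',a'\})$, and $\alpha$ is a cardinal, so $\rho_1^{H'}=\alpha$. Since $H'|\chi'\elem_1H'$, the parameter $p_1^{H'}$ is not contained in $\chi'$. Together with (2), this gives $p_1^{H'}=\{\chi'\}$. So $H$ is the first core of $H'$, with core map $\iota$. By Fact \ref{fact}(d), $\iota$ is the iteration map of a finite tree on $H$.

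Let $\iota(\bar\chi)=\chi'$. The structure $H|\bar\chi$ satisfies $\ZFC^-$ and contains every extender on the sequence of $H$. It is also closed under sequences of length ${<\bar\chi}$ which lie in $H$. So the tree restricts to a finite tree on $H|\bar\chi$. By induction on its length, its extenders are elements of $H|\bar\chi$, and its models and maps are definable from parameters over $H|\bar\chi$. So the ultrafilter derived from $\iota$ and $a'$ belongs to $H$.

Let $W\in Y$ be the image of this ultrafilter under the uncollapse. Then $a\in\bigcap(W\cap Y)$. If $W$ were not $\kappa$-complete, $Y$ would contain a sequence of fewer than $\kappa$ sets in $W$ with empty intersection. Its length would be in $Y\cap\kappa=\alpha$, so all its terms would be in $Y$, and would contain $a$. This proves (3).
\end{proof}

For $i\leq\kappa$ and $a<\theta$, let $G_i(a)$ be the set of closed cardinals $\alpha<\kappa$ such that $a$ is $\alpha$-amenable to $Y_i^\alpha$ and $\alpha\in Y_i^\alpha[a]$.

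\begin{lem}\label{lem:finite}
$G_i(a)$ is finite.
\end{lem}

\begin{proof}
Suppose $\alpha_0<\alpha_1<\cdots$ are in $G_i(a)$. Their supremum $\alpha$ is a closed cardinal. By (H1), condition (2) of Lemma \ref{lem:measure} passes from the $\alpha_n$ to $\alpha$. So let $W\in Y_i^\alpha$ witness (3), and fix $n$ with $W\in Y_i^{\alpha_n}$. Write $\alpha_n=f(a)$ with $f\in Y_i^{\alpha_n}$. The set $f^{-1}\{\alpha_n\}$ is in $Y_i^\alpha$ and contains $a$, so it is in $W$. Thus $\alpha_n$ is definable from $f$ and $W$. So $\alpha_n\in Y_i^{\alpha_n}$, although $\alpha_n$ is closed.
\end{proof}

The following variant is only needed to handle superstrong extenders.

\begin{lem}\label{lem:short}
Suppose $\kappa$ is a successor cardinal. Let $\mu<\kappa$ be an uncountable cardinal, $i\leq\kappa$ and $z,a<\kappa$. Suppose that $Y=\Hull_1^{P_i}(\mu\cup\{\chi,z\})$ is cofinal in $P_i$, and that $a$ is $\mu$-amenable to $Y$. Then $a<\sup(Y\cap\kappa)$.
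\end{lem}

\begin{proof}
Let $H,H'$ be the collapses of $Y,Y[a]$, and let $\iota:H\to H'$ be the natural map. Both premice have first projectum $\mu$, and they have the same subsets of $\mu$. So the $\Sigma_1$ theory of $H'$ in parameters from $\mu\cup\iota(p_1^H)$ is not in $H'$. Also $\iota(p_1^H)$ is solid, by Fact \ref{fact}(a). Hence $\iota(p_1^H)=p_1^{H'}$. Letting $\pi:C\to H'$ be the core map, we get $\rg(\pi)\sub\rg(\iota)$.

By Fact \ref{fact}(d), $\pi$ is a finite composition of degree $0$ ultrapower maps by short extenders. So it is cofinal, and continuous at the successor cardinals of $C$. Since it is cofinal, its range contains the collapse of $\chi$, and hence the collapse $\kappa'$ of $\kappa$; here we use $\varphi_e$. By continuity, $\rg(\pi)$ is cofinal in $\kappa'$. So $Y\cap\kappa$ is cofinal in $Y[a]\cap\kappa$.
\end{proof}

\section{$\sup j``\kappa$}

Let $j:M\to N$ be the ultrapower by $U$, and let $a=[\mathrm{id}]$. Elements of $N$ are called \emph{internal}. For internal objects, words such as ``finite'', ``$\om$-sequence'' and ``cofinality'' are meant in the sense of $N$. The lemmas above are first order statements about $M$, so they hold in $N$. We keep the notation $P_i$, $Y_i^b$, $H_i^b$, $G_i$ for the objects defined in $N$ from $j(\kappa)$ and $j(\chi)$, and write $N_b$ for the analogue of $M_\alpha$. Let
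\begin{align*}
I&=\{y\in N\mid y<j(\xi)\text{ for some }\xi<\kappa\},\\
S&=\{j(\kappa)\}\cup\bigcap\{j(C)\mid C\sub\kappa\text{ is club}\}.
\end{align*}
The elements of $S$ all lie above $I$.

Lemmas \ref{lem:cut}(c) and \ref{lem:lub} are versions of the least function arguments of Kanamori \cite{kanamori} and Ketonen \cite{ketonen}. Combining such arguments with the fine structure behind square is an idea of Donder \cite{donder}.

\begin{lem}\label{lem:cut}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item No internal finite set contains $j``\kappa$. If $t$ is an internal finite set, then $t\cap I$ is bounded in $I$, and hence is internal.
\item Let $\Phi$ be an internal relation such that for every $i\in I$ there is $i'\in I$ with $i<i'$ and $\Phi(i,i')$. Then each $i_0\in I$ begins an internal increasing $\om$-sequence $\langle i_n\rangle$, all of whose terms lie in $I$, such that $\Phi(i_n,i_{n+1})$ for all $n$.
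\item For each ordinal $z$ of $N$ above $I$, there is $b\in S$ with $b\leq z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $j``\kappa\sub[u]$ and each $u(\zeta)$ is finite, then the sets $\{\zeta\mid\gamma\in u(\zeta)\}$, for $\gamma<\kappa$, witness that $U$ is $\kappa$-regular.

Now suppose $t\cap I$ is cofinal in $I$. Take an increasing sequence $\vec\xi=\langle\xi_\gamma\rangle_{\gamma<\kappa}$ such that $t$ meets each interval $[j(\xi_\gamma),j(\xi_{\gamma+1}))$. The $\gamma<j(\kappa)$ for which $t$ meets the $\gamma$th interval of $j(\vec\xi)$ form an internal finite set containing $j``\kappa$, a contradiction.

(b) In $N$, let $i_{n+1}$ be the least $i'>i_n$ with $\Phi(i_n,i')$, for as long as this exists. A term in $I$ is always followed by another term in $I$. If some $i_n$ were outside $I$, then by (a), there would be a last $m<n$ with $i_m\in I$, which is impossible.

(c) We may assume $z=[f]$ with $f:\theta\to\kappa$. For each club $C\sub\kappa$, let $f_C(\zeta)=\sup(C\cap(f(\zeta)+1))$. If there is a least ordinal among the $[f_C]$, then it belongs to $S$. Otherwise, taking intersections at limits, we find a decreasing sequence of clubs $\langle C_\gamma\rangle_{\gamma<\kappa}$ such that each set
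\[ \{\zeta\mid f_{C_{\gamma+1}}(\zeta)<f_{C_\gamma}(\zeta)\} \]
is in $U$. These sets witness that $U$ is $\kappa$-regular.
\end{proof}

Let $b\in S$. Then $b$ is closed and correct in $N$. Let
\[ Z_b=\{j(g)(y)\mid g\text{ is a function on $\kappa$ and }y<b\}. \]
This is an elementary substructure of $N$ with $Z_b\cap j(\kappa)=b$, and it includes every $Y_i^b$.

Let $R\pins M$ with $\rho_\om^R=\kappa<\OR^R$. Then $Z_b\cap j(R)=j(g)``b$ for any bijection $g:\kappa\to R$. So this set is internal, and in $N$ it is elementary in $j(R)$. By Fact \ref{fact}(c), or trivially if $b=j(\kappa)$, its collapse is a segment of $N_b$. The collapse maps for different $R$ agree. For $z\in M|\kappa^+$, write $z^b$ for the collapse of $j(z)$. In particular, $B^b=j(B)\cap b$ for $B\sub\kappa$.

\begin{lem}\label{lem:lub}
For each $b\in S$, the ordinals $\eta^b$, for $\eta<\kappa^+$, have a least upper bound $\tau_b$ in $N$.
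\end{lem}

\begin{proof}
Let $J$ be the set of ordinals of $N$ lying below some $\eta^b$. Every internal finite set has bounded intersection with $J$. Otherwise, argue as in Lemma \ref{lem:cut}(a), using an increasing sequence $\vec\eta=\langle\eta_\gamma\rangle_{\gamma<\kappa}$ in $\kappa^+$ and its collapse $\vec\eta^{\,b}$.

Write $b=[f]$ with $f:\theta\to\kappa+1$. For $\kappa\leq\eta<\kappa^+$, fix a bijection $u_\eta:\kappa\to\eta$, and let $g_\eta(\zeta)$ be the ordertype of $u_\eta``f(\zeta)$. Then $[g_\eta]=\eta^b$. The pointwise supremum of fewer than $\kappa$ of these functions represents an element of $J$. Indeed, if $\eta$ is above all the indices $\eta'$ involved, then for club many $\alpha$, and for $\alpha=\kappa$, we have $u_{\eta'}``\alpha\sub u_\eta``\alpha$ for all those $\eta'$ at once.

Suppose there is no least ordinal above $J$. For $\gamma<\kappa$, we choose a function $\ell_\gamma$ among the $g_\eta$ and a function $h_\gamma:\theta\to\OR$ with $[h_\gamma]\notin J$. We require the following for all $\beta<\gamma$ and \emph{all} $\zeta<\theta$:
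\[ [\ell_\beta(\zeta),h_\beta(\zeta))\cap[\ell_\gamma(\zeta),h_\gamma(\zeta))\neq\emptyset\ \Longrightarrow\ h_\gamma(\zeta)<h_\beta(\zeta). \]
So for fixed $\zeta$, no ordinal lies in infinitely many of these intervals.

At stage $\gamma$, let $g(\zeta)=\sup_{\beta<\gamma}\ell_\beta(\zeta)$. Then $[g]\in J$, and each set
\[ t(\zeta)=\{h_\beta(\zeta)\mid\beta<\gamma\text{ and }h_\beta(\zeta)>g(\zeta)\} \]
is finite. Choose $\ell_\gamma$ with $[\ell_\gamma]$ above $[g]$ and above $[t]\cap J$. The elements of $[t]$ above $[\ell_\gamma]$ form an internal set disjoint from $J$. So we can choose $[h_\gamma]\notin J$ below all of them. For $U$-almost every $\zeta$, we have $g(\zeta)\leq\ell_\gamma(\zeta)$ and $t(\zeta)\cap(\ell_\gamma(\zeta),h_\gamma(\zeta)]=\emptyset$. Reset $h_\gamma(\zeta)=0$ for all other $\zeta$. The requirement now holds.

Finally, take $\eta$ with $[\ell_\gamma]\leq[g_\eta]$ for all $\gamma<\kappa$. The sets
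\[ \{\zeta\mid\ell_\gamma(\zeta)\leq g_\eta(\zeta)<h_\gamma(\zeta)\} \]
witness that $U$ is $\kappa$-regular, a contradiction.
\end{proof}

So $N_b||\tau_b$ is the collapse of $Z_b\cap j(M|\kappa^+)$. Its largest cardinal is $b$, and each of its elements has the form $g^b(y)$, where $g:\kappa\to M|\kappa^+$ and $y<b$.

Call $b\in S$ \emph{full} if $b$ is a cardinal of $N$ and every internal subset of $b$ has the form $B\cap b$ with $B\in Z_b$.

Below $j(\theta^{++})$, the model $N$ is the ultrapower of $M|\theta^{++}$. So this part of $N$, and the notions just introduced, are definable over $M|\theta^{++}$ without parameters. By the \emph{first} element of $N$ with a given property, we mean the one with the $M$-least representing function. If the property is definable in this way, then that function lies in $X_0$, for either value of $e$.

\begin{lem}\label{lem:full}
For every $b\in S$ there is a full $b'\in S$ with $b'\leq b$.
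\end{lem}

\begin{proof}
Let $b$ be the first counterexample and $\tau=\tau_b$. For either value of $e$, the collapse of $\langle H_i^\kappa\rangle_{i\leq\kappa}$ at $b$ is $\langle H_i^b\rangle_{i\leq b}$. So by (H1)--(H3), each $H_i^b$ with $i\leq b$ is an $(e,b)$-special proper segment of $N_b||\tau$. Also, the ordinals $x_i=b^{+H_i^b}$ form a continuous increasing sequence which belongs to $N_b||\tau$.

\begin{clm}
Let $c\sub\tau$ be internal, cofinal in $\tau$, and represented by a function in $X_0$. Then for each $i\in I$ there is $i'\in I$ such that $c$ meets $(x_i,x_{i'})$.
\end{clm}

\begin{proof}
For $\eta<\kappa^+$, let $h(\eta)$ be the least $\delta$ such that $c$ meets $(\eta^b,\delta^b)$. Then $h\in X_0$. Take $\xi<\kappa$ with $i\leq j(\xi)$, and let $\eta=X_\xi\cap\kappa^+$. By (H2), $h(\eta)\in X_{\xi+1}$. So $i'=j(\xi+1)$ works.
\end{proof}

Apply Lemma \ref{lem:cut}(b) to the relation in the claim, starting from any $i_0\in I$, and let $i=\sup_ni_n$. Then
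\begin{equation}\label{eq:i}
i_0<i\leq b,\text{ and $x_i$ is a limit point of $c$ of cofinality $\om$.}\tag{$*$}
\end{equation}
It follows that in $N$, $\tau$ has uncountable cofinality and both $E_0$ and $E_1$ meet every $\om$-club in $\tau$. For if not, apply \eqref{eq:i} to the first cofinal set of ordertype $\om$, or to the first $\om$-club missing $E_e$.

So Lemma \ref{lem:reflect} applies in $N$. Alternative (i) would make $b$ full, so (ii) or (iii) holds. From here on take $e=0$. Let $F$ be the superstrong extender in question, $\mu=\crit(F)$, and $k$ its ultrapower map.

In case (ii), $b=k(\mu)$ is a limit cardinal of $N_b||\tau$. Since $b$ is correct, it is a cardinal of $N$, and $N_b=N$. Here we put $\gamma=\mu$. In case (iii), $b=k(\mu^+)$ is not a cardinal of $N$, so $\kappa$ is a successor cardinal and $b<j(\kappa)$. Here we put $\gamma=\mu^+$. In both cases,
\[ k:N|\gamma^+\to N_b||\tau \]
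is elementary and cofinal, it is continuous at points of cofinality $\om$, and $k(\gamma)=b$.

Let $i$ be as in \eqref{eq:i}, for $c=k``\gamma^+$. Then $x_i=k(x)$ for some $x$ of cofinality $\om$. Both $H_i^b$ and $i$ are definable from $x_i$, so we can write $H_i^b=k(R)$ and $i=k(\bar\imath)$. In $N_b||\tau$, the ordinals $x_i$, $i$ and $\OR^{H_i^b}$ have the same cofinality. So $\bar\imath$ and $\OR^R$ have cofinality $\om$. Hence $\bar\imath<\gamma$, and $k``R$ is cofinal in $H_i^b$.

\medskip\noindent\emph{Case} (ii). Here $i=\bar\imath<\mu$. Since $i_0$ was arbitrary, $I\sub\mu$. If $z\in X_0\cap M|\kappa^+$, then $z^b$ is definable over $H_i^b$ from an element of $I$, so $z^b\in\rg(k)$. Therefore $z^b\in\rg(k)$ for all $z\in M|\kappa^+$, because the least exception would lie in $X_0$.

In particular, $C^b\in\rg(k)$ for each club $C\sub\kappa$, and so $\mu\in C^b$. Thus $\mu\in S$. Let $B\sub\mu$ be internal. Write $k(B)=g^b(y)$, with $y<b$ least for this $g$. Then $y\in\rg(k)\cap b=\mu$, and $B=j(g)(y)\cap\mu$. So $\mu$ is full, contrary to the choice of $b$.

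\medskip\noindent\emph{Case} (iii). For $l\leq b$, let $t_l\sub\mu^+$ code the set of pairs $(\psi,\vec\beta)$ such that $\psi$ is $\Sigma_1$, $\vec\beta\in(\mu^+)^{<\om}$ and
\[ P_l\sats\psi(k(\vec\beta),j(\chi),b). \]
For $\xi<\kappa$, the set $t_{j(\xi)}$ is computed from $j(T_\xi)$, $b$ and $F$. By (H2), the least $\eta$ with $k(t_{j(\xi)})\in N_b||\eta^b$ lies in $X_{\xi+1}$. So when applying Lemma \ref{lem:cut}(b), we may also demand that for each $n$ there is $l\in[i_n,i_{n+1})$ with $k(t_l)\in N_b||x_{i_{n+1}}$. Then $t_l\in R$ for an internal $\om$-sequence of indices $l$ cofinal in $i$.

Work in $N$. Let $\sigma:R\to P_i$ be $k$ followed by the uncollapse map. Then $\sigma$ is cofinal and $\Sigma_1$-elementary, it agrees with $k$ below $\mu^+$, and $\sigma(\mu^+)=j(\kappa)$. Let $\sigma(\bar\chi)=j(\chi)$, so that $R=\Hull_1^R(\mu^+\cup\{\bar\chi\})$. For $\beta<\mu^+$, the hull
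\[ R_\beta=\Hull_1^R(\mu\cup\{\bar\chi,\beta\}) \]
includes $\beta$ as a subset. So we can fix $\beta$ such that $R_\beta$ is cofinal in $R$ and contains our countably many sets $t_l$. Let
\[ Y=\sigma``R_\beta=\Hull_1^{P_i}(\mu\cup\{j(\chi),k(\beta)\}). \]

We check that $b$ is $\mu$-amenable to $Y$. Any function $f\in Y$ is $\Sigma_1$-definable over one of our $P_l$, from $j(\chi)$, $k(\beta)$ and ordinals below $\mu$. So $B=f(b)\cap\mu$ is a section of $t_l$, determined by $\beta$ and those ordinals. Thus $B\in R_\beta$, and $\sigma(B)\cap\mu=B$, as required.

Now Lemma \ref{lem:short} gives $b<\sup(Y\cap j(\kappa))$. But $Y\cap j(\kappa)\sub k``\mu^+\sub b$, a contradiction.
\end{proof}

We keep $e=0$ for the rest of the section.

\begin{lem}\label{lem:capture}
Let $b\in S$ be full. Then there is $W\in Z_b$ such that $N\sats$ ``$W$ is a $j(\kappa)$-complete ultrafilter on $j(\theta)$'' and $a\in\bigcap(W\cap Z_b)$.
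\end{lem}

\begin{proof}
Let $b$ be the first counterexample. For internal sets $Y,Y'$, say that $Y'$ \emph{answers} $Y$ if the following hold in $N$:
\begin{enumerate}[label=(\alph*)]
\item For each function $h\in Y$ from $j(\theta)$ to the subsets of $j(\kappa)$, there is $B\in Y'$ with $h(a)\cap b=B\cap b$.
\item For each $j(\kappa)$-complete ultrafilter $W\in Y$ on $j(\theta)$, there is $A\in W\cap Y'$ with $a\notin A$.
\end{enumerate}

\begin{clm}
For each $g:\kappa\to M|\chi$ there is $g':\kappa\to M|\chi$ such that $j(g')``b$ answers $j(g)``b$.
\end{clm}

\begin{proof}
The set $\{(y,y')\in b\times b\mid y'\in j(g)(y)(a)\}$ is internal. As $b$ is full, it equals $j(g_1)(y_1)\cap(b\times b)$ for some $g_1:\kappa\to\mathcal P(\kappa\times\kappa)$ and $y_1<b$. We get (a) by having $g'$ list all sections of all values of $g_1$.

For each pair of distinct ultrafilters on $\theta$ in $\rg(g)$, let $g'$ also list a set on which they disagree, together with its complement. Then (b) holds for all but at most one $W\in j(g)``b$. Since $b$ is a counterexample, this $W$ contains a set $j(g_2)(y_2)$ which omits $a$, where $g_2:\kappa\to\mathcal P(\theta)$ and $y_2<b$. Let $g'$ list the values of $g_2$ as well.
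\end{proof}

Let $\xi<\kappa$, and let $g\in X_{\xi+1}$ map $\kappa$ onto $X_\xi\cap M|\chi$. Then $Y^b_{j(\xi)}\cap j(M|\chi)\sub j(g)``b$. By elementarity we can take $g'\in X_{\xi+1}$, and then $j(g')``b\sub Y^b_{j(\xi+1)}$. So $Y^b_{j(\xi+1)}$ answers $Y^b_{j(\xi)}$.

By Lemma \ref{lem:cut}(b), there is an internal increasing $\om$-sequence $\langle i_n\rangle$ in $I$ such that $Y^b_{i_{n+1}}$ answers $Y^b_{i_n}$ for all $n$. Let $i=\sup_ni_n$. Then $Y_i^b$ answers itself. By (a), condition (1) of Lemma \ref{lem:measure} holds for $Y_i^b$ in $N$. By (b), condition (3) fails. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:sup}
There is a least ordinal of $N$ above $I$.
\end{lem}

\begin{proof}
Suppose not. By Lemmas \ref{lem:cut}(c) and \ref{lem:full}, each ordinal above $I$ has a full element of $S$ strictly below it.

Call $(f,g)$ a \emph{code} for a full $b<j(\kappa)$ if $f:\theta\to\kappa$ represents $b$, $g:\kappa\to M|\chi$, and some $W\in j(g)``b$ is as in Lemma \ref{lem:capture}. Every such $b$ has a code. If $b$ has a code in $X_\xi$, where $\xi<\kappa$, then by Lemma \ref{lem:measure},
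\[ b\in G_i(a)\quad\text{whenever }j(\xi)\leq i\leq j(\kappa). \]

For $\alpha\in G_{j(\kappa)}(a)$, let $r(\alpha)$ be least such that $\alpha\in G_i(a)$ for all $i\in[r(\alpha),j(\kappa)]$. The function $r$ is internal, and its range is finite by Lemma \ref{lem:finite}. So by Lemma \ref{lem:cut}(a), there is $\xi<\kappa$ with $\rg(r)\cap I\sub j(\xi)$. Hence every $b$ which has a code in $X_\kappa$ belongs to $G_{j(\xi)}(a)$.

The set $G_{j(\xi)}(a)$ is finite, so its part above $I$ is empty or has a least element. So some full $b<j(\kappa)$ does not belong to it. But $G_{j(\xi)}(a)$ is represented by the function $\zeta\mapsto G_\xi(\zeta)$, which lies in $X_\kappa$. Since $X_\kappa\cap M|\chi\elem M|\chi$, some such $b$ has a code in $X_\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $b$ be the least ordinal above $I$. By Lemmas \ref{lem:cut}(c) and \ref{lem:full}, $b\in S$ and $b$ is full. Let $W=j(g)(y)$ be as in Lemma \ref{lem:capture}, with $y<b$. We may assume that every value of $g$ is a $\kappa$-complete ultrafilter on $\theta$. Since $y\in I$, there is $\lambda<\kappa$ with $y<j(\lambda)$. Let $D=\{B\sub\lambda\mid y\in j(B)\}$. For $A\sub\theta$, both $j(A)$ and its complement are in $Z_b$, so
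\[ A\in U\iff a\in j(A)\iff j(A)\in W\iff\{\xi<\lambda\mid A\in g(\xi)\}\in D. \]
Thus $U$ is the limit of $\langle g(\xi)\rangle_{\xi<\lambda}$ over $D$. This contradicts the choice of $(\kappa,\theta,U)$.
\end{proof}

\section{Sums and regularity}

\begin{proof}[Proof of Theorem \ref{tm:sum}]
Let $U$ be a countably incomplete ultrafilter on $\theta$. Then $U$ is $\om$-regular. Let $\kappa$ be least such that $U$ is not $\kappa$-regular.

We first check that $\kappa$ is regular. Otherwise, write $\kappa=\sup_{\beta<\cof(\kappa)}\kappa_\beta$ with each $\kappa_\beta<\kappa$. Take witnesses $\langle A_\beta\rangle_{\beta<\cof(\kappa)}$ to $\cof(\kappa)$-regularity and $\langle B_{\beta\gamma}\rangle_{\gamma<\kappa_\beta}$ to $\kappa_\beta$-regularity. The sets $A_\beta\cap B_{\beta\gamma}$ witness $\kappa$-regularity, a contradiction.

By Theorem \ref{tm:main}, $U$ is a limit of $\kappa$-complete ultrafilters $W_\xi$ over an ultrafilter $D$ on a cardinal $\lambda<\kappa$. By identifying indices, we may assume that the $W_\xi$ are distinct. Since $U$ is countably incomplete, $\lambda$ is infinite. For $\xi\neq\eta$, choose $A_{\xi\eta}\in W_\xi$ so that $A_{\xi\eta}\cap A_{\eta\xi}=\emptyset$. The sets $\bigcap_{\eta\neq\xi}A_{\xi\eta}\in W_\xi$ are pairwise disjoint, so the limit is a sum.

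Let $\langle B_\gamma\rangle_{\gamma<\lambda}$ witness that $U$ is $\lambda$-regular. By countable completeness, each $W_\xi$ contains $B_\gamma$ for only finitely many $\gamma$. So the sets $\{\xi\mid B_\gamma\in W_\xi\}$ witness that $D$ is regular.

Any sum of $\lambda^+$-complete ultrafilters over a regular ultrafilter on $\lambda$ is $\lambda$-regular and not $\lambda^+$-regular. This gives the uniqueness of $\lambda$. Finally, a function from $\theta$ to $\om$ is constant almost everywhere for each $W_\xi$. So $\om^\theta/U\cong\om^\lambda/D$, which has size $2^\lambda$ because $D$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Let $U$ be a uniform nonregular ultrafilter on $\theta$. Then $\theta>\om$. Suppose $\kappa\leq\theta$ is regular and uncountable, and $U$ is not $\kappa$-regular. By Theorem \ref{tm:main} and uniformity, $\theta$ carries a nonprincipal $\kappa$-complete ultrafilter. So there is a measurable cardinal in $[\kappa,\theta]$.

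If $\theta$ is regular, we can take $\kappa=\theta$, so $\theta$ is measurable. If $\theta$ is singular, the previous proof shows that we can take any sufficiently large regular $\kappa<\theta$. So $\theta$ is a limit of measurables.

Conversely, a measure on a measurable cardinal is uniform and nonregular. Suppose $\theta$ is a singular limit of measurables, and let $\lambda=\cof(\theta)$. Take measures $W_\xi$, for $\xi<\lambda$, on an increasing sequence of measurables cofinal in $\theta$. Their limit over a uniform ultrafilter on $\lambda$ is uniform on $\theta$, and it is not $\lambda^+$-regular.
\end{proof}

\end{document}
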